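# Nonlinear collapse of perturbed circular strings in curved spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

Linear perturbations of a circular string diverge when the ring collapses to $r=0$. We follow smooth perturbations of small amplitude $\epsilon$ through this regime with the full nonlinear string equations. A single plane curve $z(\sigma)$, computed from the linear theory, determines the outcome. In the Schwarzschild black hole a generic perturbed string stays smooth and embedded up to the singularity. Its angular displacement saturates at order $\epsilon^{1/3}$, while its length falls to order $\epsilon^{2/3}$ and then diverges. A generic *planar* perturbation instead forms a cusp at a radius of order $\epsilon$. In the Reissner–Nordström black hole a generic perturbed string bounces at a radius of order $\epsilon^{1/2}$ and expands again. All leading coefficients are obtained explicitly.

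## 1. Introduction

Much of what is known about strings in curved spacetime comes from symmetric solutions and their linear perturbations. When such a perturbation diverges, the approximation has failed, and the fate of the string is left open.

Larsen [1], using the covariant formalism of [2] and building on [3], studied circular strings in the Schwarzschild, Reissner–Nordström and de Sitter backgrounds. He found that as $r\to0$ the radial perturbation diverges while the angular one stays bounded. The flat-space problem was treated by Garriga and Vilenkin [4], and to second order by Larsen and Nicolaidis [5].

The closest nonlinear results are formal expansions. De Vega and Egusquiza [6] constructed series solutions at the Schwarzschild singularity, in which $r\sim|\tau|^{2/5}$ and the length grows like $r^{-1/2}$. Loustó and Sánchez [7] obtained this behaviour by expanding around tensionless strings. They also noted that a tensionless string with angular momentum avoids the Reissner–Nordström singularity. These expansions do not decide which initial data produce that behaviour, and they degenerate at the equatorial ring, for which $r\sim|\tau|$. Rigorous work has dealt with small strings outside the horizon [8] and with the role of codimension in cusp formation in flat space [9,10]. We know of no earlier nonlinear treatment of a non-symmetric perturbation of the ring through its collapse in a black hole.

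Here we give such a treatment. Section 2 sets up the problem. Section 3 extracts the curve $z$ from the linear theory. Section 4 proves the nonlinear results for each background, using a derivative estimate proved in the appendix.

For perturbations of amplitude $\epsilon$ the results are as follows.

| Background | Perturbation | Outcome |
|---|---|---|
| Schwarzschild | generic | embedded up to $r=0$; displacement $\sim\epsilon^{1/3}$; minimal length $\sim\epsilon^{2/3}$ |
| Schwarzschild | generic planar | first cusp at $r\sim\epsilon$ |
| Reissner–Nordström | generic | bounce at $r\simeq(\epsilon\lvert Q\rvert\lvert z\rvert)^{1/2}$ |
| de Sitter | any | closest approach $\epsilon\lvert z\rvert+o(\epsilon)$ |

The last line is elementary and is included for comparison.

We use $G=1$ and signature $(-+++)$. The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on the family of data and on the number of derivatives, but not on $\epsilon$ or on the world-sheet point. All $o(1)$ terms are uniform in $\sigma$.

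## 2. Equations for the perturbed string

The line element is
$$ds^2=-a\,dt^2+\frac{dr^2}{a}+r^2d\omega^2,\qquad \omega=(\theta,\phi)\in S^2. \tag{2.1}$$
For the black holes $a=1-2M/r+Q^2/r^2$, with $M>0$ and $|Q|\le M$. For de Sitter spacetime $a=1-H^2r^2$, and we put $Q=0$. Vectors tangent to $S^2$ are written in the orthonormal frame $(e_\theta,e_\phi)$, so that
$$\nabla w=dw+\cos\theta\,d\phi\,Jw,\qquad J(w^\theta,w^\phi)=(-w^\phi,w^\theta).$$

In the conformal gauge, with $\partial_\pm=\partial_\tau\pm\partial_\sigma$, a closed string obeys
$$\nabla_\mp\partial_\pm X=0,\qquad g(\partial_\pm X,\partial_\pm X)=0. \tag{2.2}$$
This is a semilinear hyperbolic system, and we use its standard local theory. Solutions depend smoothly on the data. They continue as long as $X$ stays in a compact regular region and its first derivatives stay bounded. A *cusp* is a point where $X'=0$. The string moves at the speed of light there, but the point is regular for (2.2).

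The ring is the solution
$$\theta=\pi/2,\quad \phi=\sigma,\quad a\dot t=E,\quad \dot r^2=E^2-ar^2. \tag{2.3}$$
We take $E>|Q|$ and a branch $r=\bar r(\tau)$ that reaches $r=0$ at $\tau=\tau_0$. Its final speed is
$$c=(E^2-Q^2)^{1/2}.$$
The ring crosses the horizons regularly, since the advanced time has derivative $r^2/(E-\dot r)$. For $Q\ne0$ we work in the analytic extension through the inner horizon.

Let $X_\epsilon$ be the solutions with any smooth one-parameter family of Cauchy data, posed before the collapse, such that $X_0$ is the ring. We take $\epsilon>0$ small and write $\delta=\partial_\epsilon|_{\epsilon=0}$. The physical perturbations are the normal components of $\delta X$:
$$\delta x_\perp=r\,\delta\theta,\qquad \delta x_\parallel=-\frac{\dot r}{r}\,\delta t+\frac{E}{ar}\,\delta r. \tag{2.4}$$
Their initial values and velocities can be chosen freely.

## 3. Analysis of the linear perturbations

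By [1,2], each component satisfies $(\partial_\tau^2-\partial_\sigma^2+V(\tau))\delta x=0$. The potentials are fixed by symmetry. A rotation gives the solution $\delta x_\perp=r\cos\sigma$, and a time translation gives $\delta x_\parallel=\dot r/r$. With (2.3), these yield
$$V_\perp=a-1+\tfrac12ra_{,r},\qquad V_\parallel=\tfrac12(ra_{,r}+r^2a_{,rr})-2E^2/r^2. \tag{3.1}$$
In eq. (2.25) of the preprint [1] the two curvature terms are interchanged, which matters only for $Q\ne0$. In all three backgrounds (3.1) gives
$$V_\perp=O(1/r),\qquad V_\parallel=-2c^2/r^2+O(1/r).$$

Near $\tau_0$ we introduce the variation of $t$ at fixed $r$,
$$y=\delta t-\frac{\dot t}{\dot r}\,\delta r=-\frac{r}{\dot r}\,\delta x_\parallel .$$

**Lemma 1.** *The limit*
$$z=(z_1,z_2)=\lim_{\tau\to\tau_0}(\delta x_\perp,\;y')=\lim_{\tau\to\tau_0}\Big(\delta x_\perp,\;\frac rc\,\delta x_\parallel'\Big) \tag{3.2}$$
*exists in $C^\infty(S^1)$. For an open dense set of linear data, $z$ has no zeros. For an open dense set of planar data ($\delta x_\perp=0$), all zeros of $z_2$ are simple.*

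*Proof.* In the $C^k$ norm, d'Alembert's formula gives
$$\|\delta x_\perp(\tau)\|\le C+\int^\tau(\tau-\tau')\,|V_\perp(\tau')|\,\|\delta x_\perp(\tau')\|\,d\tau' .$$
The kernel is bounded, so $\delta x_\perp$ is bounded by Gronwall's inequality. The same formula then gives $\delta\dot x_\perp=O(|\log r|)$, so $\delta x_\perp$ converges.

With $\psi=\dot r/r$, the radial equation becomes
$$\ddot y-y''+2(\dot\psi/\psi)\dot y=0 .$$
Near $\tau_0$ we have $\dot\psi/\psi>0$. Thus the energy $\int(\dot y^2+y'^2)\,d\sigma$ is non-increasing, and so are its higher-derivative analogues. Hence $y$ converges. These bounds also make $z$ continuous in the data, which proves openness.

For a Fourier mode, $\tau_0$ is a regular singular point, with exponents $(0,1)$ for $\delta x_\perp$ and $(-1,2)$ for $\delta x_\parallel$. By adding $|n|=2$ modes we can therefore add to $z$ any term
$$(\alpha_1\cos2\sigma+\alpha_2\sin2\sigma,\ \alpha_3\cos2\sigma+\alpha_4\sin2\sigma).$$
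The values $\alpha\in\mathbb R^4$ that produce a zero form a smooth image of $S^1\times\mathbb R^2$, which has measure zero. In the planar case, the values $(\alpha_3,\alpha_4)$ that produce a double zero form a curve. This proves density. ∎

Thus $z$ combines the bounded angular perturbation with the coefficient of the radial divergence. Since $z_2$ has mean zero, a planar perturbation always gives zeros of $z$.

The nonlinear motion depends on $z$ through the angular momentum density $L=r^2\dot\omega$. Linearising the constraint $g(\dot X,X')=0$ gives the second component of
$$\delta L=\Big(r\,\delta\dot x_\perp-\dot r\,\delta x_\perp,\ \ Ey'+\frac{r^2}{\dot r}\,\delta r'\Big).$$
Therefore
$$\delta L\to(cz_1,Ez_2)\quad\text{as }\tau\to\tau_0,\qquad\text{provided } r^2\delta r'\to0. \tag{3.3}$$

## 4. Nonlinear time-evolution near the collapse

### 4.1 Schwarzschild black hole

Fix $r_1<M$ below the initial radius, and put $b=-a>0$. In this region $r$ is a time function, and its level curves are spacelike in the $(\tau,\sigma)$-plane, even at cusps. We keep the labels $\sigma$ on $r=r_1$ and transport them along the orthogonal trajectories of these curves. Let $\ell(r)$ be the length of the string at time $r$.

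**Theorem 1.** *Suppose that $z$ has no zeros. For small $\epsilon$ the world-sheet is smooth, timelike and embedded for all $0<r\le r_1$, and $t,\theta,\phi$ converge in $C^\infty(S^1)$ as $r\to0$. Uniformly on $0<r\le r_1$,*
$$\Big(\theta-\frac\pi2,\ \phi-\sigma\Big)=\epsilon z\int_r^\infty\frac{ds}{\sqrt{s^4+2M\epsilon^2|z|^2s}}+o(\epsilon^{1/3}). \tag{4.1}$$
*If $z_2\not\equiv0$, then also uniformly*
$$\ell(r)=(1+o(1))\int_0^{2\pi}\Big(r^2+\frac{2M\epsilon^2z_2^2}{r}\Big)^{1/2}d\sigma. \tag{4.2}$$

In particular, the displacement at the singularity is
$$\tfrac13B\big(\tfrac16,\tfrac13\big)\Big(\frac{\epsilon}{2M}\Big)^{1/3}\frac{z}{|z|^{2/3}}+o(\epsilon^{1/3}),$$
where $B$ is the beta function. For $z_2\not\equiv0$ the minimal length is asymptotic to
$$\epsilon^{2/3}\min_{\rho>0}\int_0^{2\pi}(\rho^2+2Mz_2^2/\rho)^{1/2}d\sigma,$$
and afterwards $\ell$ diverges like $\epsilon r^{-1/2}$.

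**Theorem 2.** *Suppose that the strings $X_\epsilon$ lie in the equatorial plane and that all zeros of $z_2$ are simple. Put*
$$\mu=\max\{-z_2'(\sigma):z_2(\sigma)=0\}>0 .$$
*For small $\epsilon$ the world-sheet is timelike and embedded down to a radius $r_c=(\mu+o(1))\epsilon$, at which it has a cusp.*

The proofs occupy (i)–(v).

**(i) The equations.** The world-sheet metric is conformal to $-dr^2/W^2+d\sigma^2$, for some $W>0$. In this subsection $\dot X=-W\partial_rX$. Put
$$p=-b\dot t,\qquad T=-\log r,\qquad D=\partial_T=-r\partial_r .$$
The string equation $\nabla_r(W\partial_rX)=\nabla_\sigma(X'/W)$ gives
$$Dt=-\frac{rp}{bW},\quad D\omega=\frac{L}{rW},\quad Dp=-r\Big(\frac{bt'}{W}\Big)',\quad \nabla_TL=r\nabla_\sigma\frac{r^2\omega'}{W}. \tag{4.3}$$
Define three-vectors, with components $(t,\theta,\phi)$ or briefly $(t,\omega)$, by
$$u=\frac1W\Big(p,\ \frac{\sqrt b}{r}L\Big),\qquad v=\frac1W\big(-bt',\ \sqrt b\,r\omega'\big),\qquad u_\pm=u\pm v .$$
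The constraints state that $|u_\pm|=1$. In particular $pt'=L\cdot\omega'$ and $W\ge p$. Such unit vectors are familiar from strings in expanding universes [11].

Let
$$\kappa=D\log\sqrt b=\frac{M}{2M-r},\qquad A={\rm diag}(-\kappa,1,1),\qquad f=u_+\cdot Au_- .$$
Here $\kappa=\frac12+O(r)$ and $\|A\|=1$. From (4.3),
$$\nabla_T(Wu_\pm)=\pm r\nabla_\sigma u_\pm+\kappa Wu_\pm+WAu_\mp .$$
Taking components along and across $u_\pm$, we obtain the closed system
$$\begin{aligned}
\Big(D\mp\frac rW\partial_\sigma\Big)u_\pm&=Au_\mp-fu_\pm-b^{-1/2}\cot\theta\;u_\mp^\phi\,Ju_\pm,\\
D\log W&=\kappa+f,\qquad D\theta=b^{-1/2}u^\theta ,
\end{aligned}\tag{4.4}$$
where $J$ annihilates the $t$-component. We also have $D\phi=b^{-1/2}u^\phi/\sin\theta$ and
$$Dp=r(v^t)',\qquad DL=r^2b^{-1/2}\big((v^\omega)'+\cos\theta\,\phi'Jv^\omega\big)-\cos\theta\,(D\phi)JL. \tag{4.5}$$

For $0<\eta\le1/10$ and $k\ge1$ set
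$$q_k=\sup_\sigma\max\Big(|\partial_\sigma^ku_+|,\ |\partial_\sigma^ku_-|,\ |\partial_\sigma^k\theta|,\ \tfrac\eta2|\partial_\sigma^k\log W|\Big).$$
Different $\eta$ give equivalent quantities. Let $S_{k,m}$ be the sum of all products $q_{j_1}\cdots q_{j_s}$ with $1\le j_i<k$ and $\sum j_i=m$. The appendix proves that, while $W\ge E/2$ and $|\theta-\pi/2|\le\pi/4$,
$$Dq_k\le\big[\max(\gamma,\eta)+Cr^{1/2}+Crq_1\big]q_k+CS_{k,k}+CrS_{k,k+1}. \tag{4.6}$$
Here, using $|u|^2+|v|^2=1$,
$$\gamma=\sup_\sigma(1-f),\qquad 1-f=(1+\kappa)(u^t)^2+(1-\kappa)(v^t)^2+2|v^\omega|^2. \tag{4.7}$$
The leading rate $\gamma$ is independent of $k$, a feature also exploited in proofs of stable big bang formation [12]. While all $q_k$ stay bounded and $r>0$, the solution continues.

**(ii) The range $r\ge\epsilon^{5/4}$, for arbitrary $z$.** Put $\nu=\epsilon r^{-3/2}$ and $\vartheta=\theta-\pi/2$. We use a continuity argument with the assumptions
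$$|p-E|\le\frac E2,\quad |\vartheta|\le\frac\pi4,\quad |\omega'|\le2\Big(\frac{r_1}{r}\Big)^{1/4},\quad \int_r^{r_1}q_1\,ds\le1, \tag{4.8}$$
the last taken with $\eta=1/10$.

The relations $pt'=L\cdot\omega'$ and $\sqrt b\,|L|\le rW$ give
$$|v|\lesssim r^{1/2}|\omega'|\lesssim r^{1/4}.$$
Hence $\gamma\le\frac32+Cr^{1/2}$. Both $r^{1/2}$ and $rq_1$ have bounded $T$-integrals, and $q_k(r_1)=O(\epsilon)$. We claim that
$$q_k\lesssim\nu(1+\nu)^{k-1}. \tag{4.9}$$
For $k=1$ this follows from (4.6) by Gronwall's inequality, since $D\nu=\frac32\nu$. For $k\ge2$, induction and $r(1+\nu)\lesssim1$ give
$$S_{k,k}+rS_{k,k+1}\lesssim\nu^2(1+\nu)^{k-2}.$$
Dividing (4.6) by $\nu$ and integrating proves the claim.

Integration of the equations for $p,\theta,\phi$ now gives
$$|p-E|\lesssim r\nu,\qquad |p'|\lesssim r\nu(1+\nu),\qquad |\theta'|+|\phi'-1|\lesssim\epsilon/r. \tag{4.10}$$

The last term of (4.5) preserves $|L|$, and $|\phi'||v|\lesssim1$. Consequently
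$$D|L|\lesssim\epsilon r+r^{5/2}|\vartheta|,\qquad |D\vartheta|\lesssim|L|/r .$$
Gronwall's inequality for $|L|+r^2|\vartheta|$ gives $|L|\lesssim\epsilon$. Thus $|D\omega|\lesssim\min(\epsilon/r,r^{1/2})$, and
$$|\vartheta|+|\phi-\sigma|\lesssim\min(\epsilon/r,\epsilon^{1/3}),\qquad |DL|\lesssim\epsilon r^{1/2}. \tag{4.11}$$

In the present range $r\nu\le\epsilon^{3/8}$ and $\epsilon/r\le\epsilon^{1/16}r^{-1/4}$. Also $\int q_1\,ds\lesssim r\nu$. All four assumptions (4.8) are therefore strictly improved for small $\epsilon$, and the estimates hold down to $r=\epsilon^{5/4}$.

At each fixed radius $L/\epsilon\to\delta L$. In this gauge $\delta r=0$, and $c=E$. Combining (3.3) with the bound on $DL$ gives
$$L=\epsilon E(z+o(1))\qquad\text{as }\epsilon,r\to0. \tag{4.12}$$

**(iii) The range $r\le\epsilon^{2/3}$, when $z$ has no zeros.** We restart at $r=\epsilon^{2/3}$, where $\nu=1$ and $q_k\lesssim1$. To (4.8) we add the assumption $|L|\ge\frac12\epsilon E\min|z|$. Then $W\gtrsim\nu$, so $u^t\lesssim\nu^{-1}$. By (4.7),
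$$\gamma\lesssim\nu^{-2}+r^{1/2}.$$
This has a bounded $T$-integral, so the instability has switched off.

Induction in (4.6), using $r\nu^\eta\lesssim1$, yields $q_k\lesssim\nu^{k\eta}$. As $\eta$ is arbitrary, any fixed product of the $q_k$ is $O(\nu^{1/10})$. Moreover
$$\int_{r\le\epsilon^{2/3}}r^m\nu^{1/10}\,dT\lesssim\epsilon^{2m/3}\qquad(m\ge\tfrac12).$$
By (4.4) and (4.5), over this entire range:

- $\theta$ and $\phi$ change by $O(\epsilon^{1/3})$ in every $C^k$;
- $p$ changes by $O(\epsilon^{2/3})$;
- $L$ changes by $O(\epsilon^{4/3})$;
- $\int q_1\,ds=O(\epsilon^{2/3})$.

The assumptions are again strictly improved. The solution exists for all $r>0$, and (4.12) persists. The same integrals, together with $Dt=-ru^t/b$, show that $t,\theta,\phi$ converge in $C^\infty$.

**(iv) Proof of Theorem 1.** By (4.10) and (iii), $\omega'=e_\phi+O(\epsilon^{1/3})$ for all $r$. Hence $X'\ne0$, and each slice is a graph over $\phi$. The world-sheet is therefore timelike and embedded.

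For $r\ge\epsilon^{1/2}$, the left side of (4.1) and its main term are both $O(\epsilon^{1/2})$. For $r\le\epsilon^{1/2}$ we use
$$(1-|v|^2)W^2=p^2+b|L|^2/r^2 .$$
With (4.12), this gives
$$W=(1+o(1))\,E\,(1+2M\epsilon^2|z|^2/r^3)^{1/2}.$$
Now integrate $D\omega=L/(rW)$. The integrand has relative error $o(1)$, and its absolute value has integral $O(\epsilon^{1/3})$. This proves (4.1).

Finally, $|X'|^2=bt'^2+r^2|\omega'|^2$ and $t'=L\cdot\omega'/p=O(\epsilon)$. For $r\ge\epsilon^{1/2}$ both sides of (4.2) are $2\pi r(1+o(1))$. For smaller $r$ we have $t'=\epsilon(z_2+o(1))$, so the error in (4.2) is $o(r+\epsilon r^{-1/2})$. If $z_2\not\equiv0$, the main term is $\gtrsim r+\epsilon r^{-1/2}$. ∎

**(v) Proof of Theorem 2.** Write $L$ for $L^\phi$. By (4.10), $\phi'=1+o(1)$ for $r\ge\epsilon^{3/4}$. We therefore consider $\mu\epsilon/2\le r\le\epsilon^{3/4}$, where (ii) applies. With $\theta=\pi/2$, equations (4.5) and (4.9) give, throughout the range of (ii),
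$$|DL|\lesssim\epsilon r,\qquad |DL'|\lesssim\epsilon r+\epsilon^2r^{-1/2}.$$
Thus (4.12) holds in $C^1$ on the range considered.

Put $Z=(p^2+bL^2/r^2)^{1/2}=|u|W$. Differentiating $D\phi=|u|L/(rZ)$ gives
$$D\phi'=\frac{|u|p^2L'}{rZ^3}-\frac{|u|pp'L}{rZ^3}+\frac{|u|'L}{rZ}.$$
We have
$$\frac{|L|}{rZ}\lesssim r^{1/2},\qquad |u|=1+o(1),\qquad \big||u|'\big|\lesssim|v|q_1 .$$
The last two terms of $D\phi'$ are therefore $O(\epsilon^2r^{-3/2})$ and $O(\epsilon r^{-3/4})$, and their $T$-integrals tend to zero. Hence
$$\phi'=1+\epsilon z_2'\,I+o(1),\qquad I=\int_r^{\epsilon^{3/4}}\Big(\frac pZ\Big)^3\frac{ds}{s^2}\le\frac1r. \tag{4.13}$$

Fix $0<\xi<\mu/2$. On the compact set where $z_2'\le-\mu-\xi$, the function $z_2$ has no zeros. There $p/Z\lesssim\nu^{-1}$, and so $\epsilon I\lesssim\epsilon^{5/8}$. Off this set,
$$\phi'\ge1-(\mu+\xi)\epsilon/r-o(1).$$
It follows that $\phi'>0$ for all $r\ge(\mu+2\xi)\epsilon$.

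Now take $\hat r=(\mu-\xi)\epsilon$, and a zero $\sigma_0$ of $z_2$ with slope $-\mu$. The function $L(\hat r,\cdot)$ has a zero $\sigma_\epsilon\to\sigma_0$. Along $\sigma=\sigma_\epsilon$, the bound on $DL$ gives $|L(s)|\lesssim\epsilon s$. Thus $p/Z=1+o(1)$ there, and (4.13) gives
$$\phi'(\hat r,\sigma_\epsilon)=1-\frac{\mu}{\mu-\xi}+o(1)<0 .$$
So $\phi'$ first vanishes at a radius between $(\mu-\xi)\epsilon$ and $(\mu+2\xi)\epsilon$. At that point $t'=L\phi'/p$ vanishes too, so it is a cusp. Since $\xi$ is arbitrary, the theorem follows. ∎

### 4.2 Reissner–Nordström black hole

We return to the conformal gauge. Let $\Psi(x)$ be the solution of
$$\Psi_{,xx}=2\Psi^{-5},\qquad \Psi_{,x}^2=1-\Psi^{-4},\qquad \Psi+x\to0\quad(x\to-\infty).$$
It decreases to the value $1$ and then increases to infinity.

**Theorem 3.** *Let $0<|Q|<E$, suppose that $z$ has no zeros, and put $\rho_*=(|Q||z(\sigma)|)^{1/2}$. Then, locally uniformly in $s\in\mathbb R$,*
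$$\epsilon^{-1/2}r(\tau_0+\epsilon^{1/2}s,\sigma)\longrightarrow\rho_*\Psi(cs/\rho_*). \tag{4.14}$$
*For small $\epsilon$, each point of the string reaches the minimal radius $(1+o(1))(\epsilon|Q||z(\sigma)|)^{1/2}$. The solution of (2.2) then remains smooth while the whole string expands to a radius $r_2>0$ independent of $\epsilon$.*

Cusps during the bounce are not excluded.

**(i) The equations.** Near $r=0$ put
$$h=r\sqrt a,\qquad g=h_{,r}/h,\qquad \lambda=1/r-g>0 .$$
The functions $h$ and $g$ are smooth, and $h(0)=|Q|$. Define
$$P_\pm=a\,\partial_\pm t,\qquad R_\pm=\partial_\pm r,\qquad \Lambda_\pm=h\,\partial_\pm\omega .$$
The constraints give $P_\pm=(R_\pm^2+|\Lambda_\pm|^2)^{1/2}$. By the Cauchy–Schwarz inequality,
$$N=P_+P_--R_+R_-+\Lambda_+\cdot\Lambda_-$$
satisfies $0\le N\le2P_+P_-$. Equations (2.2) become
$$\begin{aligned}
\partial_\mp R_\pm&=\lambda N+g\,\Lambda_+\cdot\Lambda_-,\\
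\partial_\mp\Lambda_\pm&=-\frac{R_\mp\Lambda_\pm+R_\pm\Lambda_\mp}{r}+gR_\mp\Lambda_\pm-\frac{\cot\theta}{h}\Lambda_\mp^\phi J\Lambda_\pm,\\
\partial_\mp P_\pm&=\lambda(R_\pm P_\mp-R_\mp P_\pm),
\end{aligned}\tag{4.15}$$
together with $2\dot r=R_++R_-$ and $2h\dot\theta=\Lambda_+^\theta+\Lambda_-^\theta$.

On the ring $R_+=R_-$ and $\Lambda_\pm=\pm he_\phi$. Both numerators of $1/r$ in the first two equations vanish there. Since $N\ge0$, it vanishes to second order in $(R_\pm,\Lambda_\pm)$.

**(ii) The approach.** We start at a small fixed value of $\bar r$ and now put
$$\nu=\epsilon/\bar r^2,\qquad D=-\bar r\,d/d\bar r .$$
Let $\Delta$ denote the difference from the ring at equal $\tau$. Let $\|\cdot\|$ be the sum of the supremum norms of a function and of its $\sigma$-derivative, each maximised over $\pm$. For a constant $K\ge1$ define
$$\Sigma=\nu^{-1}\big(\|\Delta\Lambda\|+K\|\Delta R\|+\|\Delta r\|/\bar r+\|\Delta\theta\|\big).$$

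The singular linear part of the second equation in (4.15) is
$$\frac{|\dot{\bar r}|}{\bar r}(\Delta\Lambda_++\Delta\Lambda_-)+O(|\Delta R|/\bar r).$$
While $\nu\Sigma$ is small, integration of (4.15) and of its $\sigma$-derivative along characteristics gives
$$D\|\Delta\Lambda\|\le2\|\Delta\Lambda\|+C\|\Delta R\|+e,\qquad D\|\Delta r\|\le C\bar r\|\Delta R\|,$$
$$D\|\Delta R\|\le e,\qquad D\|\Delta\theta\|\le e,\qquad\text{where } e=C(\bar r+\nu\Sigma)\nu\Sigma .$$
Since $D\nu=2\nu$, the term $-2K\|\Delta R\|/\nu$ in $D\Sigma$ absorbs the two terms containing $\|\Delta R\|$ when $K$ is large. Hence
$$D\Sigma\lesssim(\bar r+\nu\Sigma)\Sigma .$$
Initially $\Sigma\lesssim1$. By continuity there is a fixed $\nu_0>0$ such that
$$\Sigma\lesssim1\quad\text{and}\quad R_\pm<0\qquad\text{while }\nu\le\nu_0. \tag{4.16}$$

In particular $|\delta r'|\lesssim1/\bar r$, so (3.3) applies. Also, $\nabla_\tau L=\nabla_\sigma(r^2\omega')$ and (4.16) give $|\dot L|\lesssim\bar r^2\nu=\epsilon$. Therefore
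$$L/\epsilon\to(cz_1,Ez_2)\qquad\text{as }\epsilon,\bar r\to0\text{ with }\nu\le\nu_0. \tag{4.17}$$

**(iii) The bounce.** Put $\tau=\tau_0+\epsilon^{1/2}s$ and $r=\epsilon^{1/2}\rho$. In (4.15), the $\sigma$-derivatives and all regular terms acquire a factor $\epsilon^{1/2}$.

Choose $s_0$ large. By (4.16) and the Arzelà–Ascoli theorem, every sequence $\epsilon\to0$ has a subsequence that converges locally uniformly on $s\le-s_0$. The limit solves
$$\begin{gathered}
2\rho_{,s}=R_++R_-,\qquad \rho R_{\pm,s}=N,\\
\rho\Lambda_{\pm,s}=-(R_-\Lambda_++R_+\Lambda_-),\qquad \rho P_{\pm,s}=R_\pm P_\mp-R_\mp P_\pm .
\end{gathered}$$
As $s\to-\infty$, (4.16) gives $R_\pm\to-c$, $\Lambda_\pm\to\pm|Q|e_\phi$ and $\rho+cs\to0$.

The quantities $R_+-R_-$, $\Lambda_+-\Lambda_-$ and $P_++P_-$ are conserved. They therefore equal $0$, $2|Q|e_\phi$ and $2E$. It follows that $\rho^2(\Lambda_++\Lambda_-)$ is conserved as well, and (4.17) identifies it. Using the constraints, we find
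$$\begin{gathered}
\Lambda_\pm=\frac{|Q|}{\rho^2}(cz_1,Ez_2)\pm|Q|e_\phi,\qquad P_\pm=E\pm\frac{Q^2z_2}{\rho^2},\\
R_\pm^2=c^2\Big(1-\frac{\rho_*^4}{\rho^4}\Big),\qquad N=\frac{2c^2\rho_*^4}{\rho^4}.
\end{gathered}\tag{4.18}$$
Thus $\rho=\rho_*\Psi(cs/\rho_*)$. The limit is unique, so the whole family converges.

These formulas solve the limiting system for all $s$ and are smooth in $\sigma$. They satisfy $\rho\ge\rho_*>0$ and $P_\pm\ge E-|Q|>0$. On any interval $[-s_0,S]$ they therefore solve the exact rescaled system up to an error $O(\epsilon^{1/2})$. The angle $\theta$ changes by $O(\epsilon^{1/2})$ and enters only the error terms. Gronwall's inequality along characteristics gives existence on this interval, and uniform convergence of $\rho$, $R_\pm$ and $\Lambda_\pm$. This proves (4.14).

**(iv) The expansion.** By (4.18), we can fix $S$ so that at $s=S$, for small $\epsilon$,
$$R_\pm>0,\qquad \beta_\pm:=P_\pm/R_\pm<2E/c .$$
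While $R_\pm>0$, equations (4.15) and $N\ge0$ imply
$$\partial_\mp\beta_\pm\le R_\mp\big[\lambda(\beta_\mp-\beta_\pm)+|g|\beta_\pm^2\beta_\mp\big].$$
Let $\Gamma(r)$ solve $\Gamma_{,r}=(1+|g|)\Gamma^3$ with $\Gamma(0)=2E/c$. Choose $r_2$ so that $\Gamma$ is finite and $\lambda>0$ on $(0,r_2]$.

At a first point where $\beta_\pm=\Gamma(r)$ we would have $\beta_\mp\le\Gamma(r)$. The inequality would then give $\partial_\mp(\beta_\pm-\Gamma(r))<0$, which is impossible. Hence $\beta_\pm<\Gamma$ while $r\le r_2$.

The first equation of (4.15) now yields
$$-C\,\partial_\mp r\le\partial_\mp\log R_\pm\le\frac Cr\,\partial_\mp r .$$
So $R_\pm$ stay above a positive constant, and for each $\epsilon$ all first derivatives of $X$ stay bounded. The solution continues, with $r$ increasing at a definite rate, up to the spacelike curve $r=r_2$.

Since $r$ decreases in (ii) and increases in (iv), its minimum is given by (4.14). ∎

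The tension contributes at leading order. The turning point satisfies
$$r^4\simeq Q^2\big[(L^\theta)^2/c^2+(L^\phi)^2/E^2\big],$$
whereas the tensionless equations of [7] give $r^4\simeq Q^2|L|^2/E^2$.

### 4.3 de Sitter spacetime

Here $r=0$ is a regular point, and the argument is essentially that of flat space [4]. The ring is smooth through $\tau_0$ in the coordinates $\mathbf x=r\omega$. Writing $\omega_0(\sigma)$ for its direction, we have
$$\epsilon^{-1}\mathbf x(\tau_0+\epsilon s,\sigma)\to-Es\,\omega_0+\delta\mathbf x(\tau_0,\sigma).$$
Also
$$\delta L=r\,\delta\dot{\mathbf x}^{\rm tan}-\dot r\,\delta\mathbf x^{\rm tan}\to E\,\delta\mathbf x^{\rm tan},$$
where "tan" denotes the part orthogonal to $\omega_0$. Since $\delta r'$ is bounded, (3.3) gives $\delta\mathbf x^{\rm tan}(\tau_0)=z$. During this passage each point therefore has closest approach $\epsilon|z(\sigma)|+o(\epsilon)$.

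## 5. Conclusion

When $z$ has no zeros, the collapse becomes nonlinear in all three backgrounds at the radius determined by
$$r^2=|a(r)|\,\epsilon^2|z(\sigma)|^2 .$$
This gives the scales $\epsilon^{2/3}$, $\epsilon^{1/2}$ and $\epsilon$. The angular perturbation, although bounded in the linear theory, enters on the same footing as the divergent radial one.

In the Schwarzschild case the angular shape of the ring survives up to the singularity, with sharp exponent $1/3$, while the string stretches without bound along $t$. Planar perturbations are exceptional, because $z$ must vanish somewhere and a cusp generically forms first. In the Reissner–Nordström case the arrival of the ring at the singularity is a consequence of its exact symmetry.

These results concern test strings in fixed backgrounds and are asymptotic as $\epsilon\to0$. We have not treated the borderline energy $E=|Q|$, the final fate of non-planar perturbations for which $z$ has zeros, or the region $r\to\infty$ of de Sitter spacetime.

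## Appendix

We prove (4.6), where $Dq_k$ means the upper right derivative. It suffices to estimate each entry of $q_k$ at a point where that entry attains the maximum.

Write $Y_\pm=\partial_\sigma^ku_\pm$ and $S=S_{k,k}$. Leibniz's rule, $\|A\|=1$ and $|u_\pm|=1$ give
$$|\partial_\sigma^kf|\le2q_k+CS,\qquad |u_\pm\cdot Y_\pm|\le\min(q_k,CS).$$
The first bound and (4.4) imply
$$D\big(\tfrac\eta2|\partial_\sigma^k\log W|\big)\le\eta q_k+CS .$$
The equation for $\theta$ gives $D|\partial_\sigma^k\theta|\le Cr^{1/2}q_k$.

Differentiating the first equation of (4.4) $k$ times gives
$$\Big(D\mp\frac rW\partial_\sigma\Big)Y_\pm=AY_\mp-fY_\pm-(\partial_\sigma^kf)u_\pm+\mathcal E .$$
The remainder $\mathcal E$ has three parts:

- The other Leibniz terms from $fu_\pm$ are $O(S)$.
- The connection term contributes $O(r^{1/2}(q_k+S))$, because $\cot\theta$ is smooth on the allowed range.
- The commutator is $\pm r\sum_{j=1}^k\binom kj\,\partial_\sigma^j(W^{-1})\,\partial_\sigma^{k-j+1}u_\pm$. Since $W\ge E/2$, it is $O(rq_1q_k+rS_{k,k+1})$.

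At a point where $|Y_\pm|=q_k$, take the scalar product with $Y_\pm/q_k$. The transport term vanishes, because $|Y_\pm|$ is maximal in $\sigma$. The first two terms on the right contribute at most $(1-f)q_k\le\gamma q_k$. The third contributes at most
$$(2q_k+CS)\min(1,CS/q_k)\lesssim S .$$
Together these bounds give (4.6). ∎
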